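\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pro}[1]{\ulcorner #1\urcorner}
\newcommand{\res}[1]{(\nu #1)}
\newcommand{\uni}[2]{\{#1\,\|\,#2\}}
\newcommand{\lts}[1]{\xrightarrow{#1}}
\newcommand{\red}{\longmapsto}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\vn}{\mathsf{vn}}
\newcommand{\pn}{\mathsf{pn}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\R}{\mathrel{\mathcal R}}

\title[Barbed Congruence in Concurrent Pattern Calculus]
{Barbed Congruence in Concurrent Pattern Calculus:\\ A Correction and a Short Proof}
\author{Claude}
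\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem on the behaviour of concurrent pattern calculus (CPC), due to
Given-Wilson, Gorla and Jay, identifies barbed congruence with a bisimilarity
based on compatibility of patterns. As stated it is false: the bisimilarity
substitutes for extruded names, which no context can do. When extruded names
are recorded, as in quasi-open bisimilarity, the characterisation holds for all
processes and for the same barbed congruence, and it has a short proof.
Completeness needs one equality test and an argument by symmetry; soundness
needs no approximants. The published soundness theorem follows unchanged, and
so does the published completeness theorem for processes that extrude no names.
\end{abstract}

\maketitle

\section{Introduction}

Concurrent pattern calculus (CPC) \cite{GGJ} replaces the input and output
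prefixes of the $\pi$-calculus \cite{SWbook} by patterns. Two processes interact
when their patterns unify, and each may learn something from the other. The
main theorem of its behavioural theory \cite[Sections 3.5 and 3.6]{GGJ}, also
presented in \cite{GG}, states that barbed congruence $\simeq$ coincides with a
labelled bisimilarity $\sim$. The published argument goes through some thirty
auxiliary results. The aim of this paper is a simpler one.

The theorem cannot be proved as it stands, because the inclusion
${\simeq}\subseteq{\sim}$ is false. Let $[n=b]$ be a process that takes one
silent step if $n$ and $b$ are equal and otherwise does nothing, and consider
\begin{equation}\label{eq:counter}
\res n(n\to[n=b])\qquad\text{and}\qquad\res n(n\to\zero).
\end{equation}
Both disclose a new name $n$. No context can make $n$ equal to $b$, and the two
processes are barbed congruent. However, $\sim$ is closed under all
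substitutions at every step. It may replace $n$ by $b$ after the disclosure, and
so it separates them.

We keep the calculus, its transition system and its barbed congruence, and
repair the bisimilarity. The repaired relation $\sim_D$ records the set $D$ of
names extruded so far and shields them from substitution. The results are the
following.
\begin{itemize}
\item ${\simeq}={\sim_\emptyset}$ on all processes (Theorem~\ref{thm:main}).
\item ${\sim}\subseteq{\simeq}$, exactly as published, and ${\sim}={\simeq}$ on
processes that never extrude a name (Corollary~\ref{cor:published}).
\item ${\simeq}\not\subseteq{\sim}$ in general (Theorem~\ref{thm:false}).
Imposing substitution closure only at the start of the game does not help, since
soundness then fails (Proposition~\ref{prop:full}).
\end{itemize}
Only definitions are taken from \cite{GGJ}; none of its results is assumed.

Most of the saving is in completeness. There one must force a process to send
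the same data as its opponent, up to the choice of new names. In \cite{GGJ} the
context checks that each received item is the expected free name, or is atomic
and new, and that new names are equal or different in the expected places. This
calls for three families of tests, failure barbs, a count of reductions and an
inductive construction of a renaming. Here the context checks only that the
received data are an \emph{instance} of the expected data, which is a single
unification. Barbed congruence is symmetric, so the expected data are also an
instance of the received data, and two terms that are instances of each other
differ by a renaming. Soundness is reduced to one relation by a context lemma,
which avoids image finiteness, maximal patterns and approximants of
bisimilarity.

Several ingredients are borrowed. Example \eqref{eq:counter} is the familiar
reason why open bisimilarity carries distinctions \cite{San96}, although we know
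of no earlier notice that it affects CPC. The closest work is that of Sangiorgi
and Walker \cite{SW01}, who characterised the corresponding congruence of the
$\pi$-calculus by \emph{quasi-open} bisimilarity. Horne and others extended this
to mismatch and to the applied $\pi$-calculus \cite{HALT,Horne}. Our indices
follow that line. Publishing extruded names on a fresh channel, and later
cancelling the message, is a standard device, found for instance in \cite{HR}
and used in \cite{GGJ}. Our probes are the complementary patterns of \cite{GGJ}
with a substitution built in. Context lemmas, and the fact that a step of a
replication uses at most two copies, are textbook material \cite{SWbook}; so is
the fact about mutual instances \cite{LMM}.

Section~\ref{sec:cpc} recalls the calculus. Section~\ref{sec:theory} proves the
characterisation. Section~\ref{sec:compare} determines what survives of the
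published statement, and Section~\ref{sec:concl} concludes. The Appendix proves
the routine agreement between reductions and transitions.

\section{Concurrent Pattern Calculus}\label{sec:cpc}

This section fixes notation for the calculus of \cite{GGJ}.

\subsection{Patterns}

Over a countably infinite set of names, \emph{patterns} are given by
\[
p\ ::=\ \lambda x\ \mid\ x\ \mid\ \pro x\ \mid\ p\bullet p .
\]
These are binding names, variable names, protected names and (left associative)
compounds. The sets $\bn(p)$, $\vn(p)$ and $\pn(p)$ collect the names of each
kind, and $\fn(p)=\vn(p)\cup\pn(p)$. The binding names of a pattern must differ
from each other and from its free names. A \emph{value}, or communicable pattern,
is one built from variable names only.

A \emph{substitution} $\sigma$ is a finite map from names to values, and
$\fn(\sigma)$ is the set of names in those values. It \emph{avoids} $D$ if $D$
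is disjoint from $\dom(\sigma)\cup\fn(\sigma)$. It acts on variable and protected
names, with $\pro{u\bullet v}=\pro u\bullet\pro v$. The pattern $\hat\sigma p$ is
obtained by replacing instead each $\lambda x$ in $p$ by $\sigma x$.

\emph{Unification} is the partial operation defined by
\[
\begin{array}{rcll}
\uni pq&=&(\{\},\{\}) & \text{if } p,q\in\{x,\pro x\}\\
\uni{\lambda x}v&=&(\{v/x\},\{\}) & \text{if $v$ is a value}\\
\uni v{\lambda x}&=&(\{\},\{v/x\}) & \text{if $v$ is a value}\\
\uni{p_1\bullet p_2}{q_1\bullet q_2}&=&(\sigma_1\cup\sigma_2,\rho_1\cup\rho_2)
 & \text{if }\uni{p_i}{q_i}=(\sigma_i,\rho_i)\text{ for } i=1,2.
\end{array}
\]
By induction on these rules, two values unify exactly when they are equal, and
$\uni pq=(\sigma,\rho)$ implies $\uni qp=(\rho,\sigma)$, $\dom(\sigma)=\bn(p)$ and
\begin{equation}\label{eq:names}
\fn(\sigma)\subseteq\fn(q),\qquad \pn(p)\subseteq\fn(q),\qquad
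\fn(p)\subseteq\fn(q)\cup\fn(\rho).
\end{equation}

\subsection{Processes and Operational Semantics}

\emph{Processes} are given by
\[
P\ ::=\ \zero\ \mid\ P|P\ \mid\ {!P}\ \mid\ \res xP\ \mid\ p\to P .
\]
In the \emph{case} $p\to P$ the names $\bn(p)$ bind in $P$, and $p\to\zero$ is
abbreviated to $p$. Processes are taken up to $\alpha$-conversion, and
substitution avoids capture. For a finite set $E$, the prefix $\res E$ restricts
all its names.

\emph{Structural congruence} $\equiv$ is the least congruence that makes $|$
associative and commutative with unit $\zero$ and satisfies
\begin{gather*}
\res x\zero\equiv\zero\qquad \res x\res yP\equiv\res y\res xP\qquad
{!P}\equiv P\,|\,{!P}\\
P\,|\,\res xQ\equiv\res x(P\,|\,Q)\quad\text{if }x\notin\fn(P).
\end{gather*}
\emph{Reduction} is generated by
\[
(p\to P)\,|\,(q\to Q)\ \red\ \sigma P\,|\,\rho Q\qquad\text{if }\uni pq=(\sigma,\rho)
\]
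and is closed under parallel composition, restriction and $\equiv$.

\section{Behavioural Theory}\label{sec:theory}

This section recalls barbed congruence and the transition system, introduces
the indexed bisimilarity, and proves that it is sound and complete.

\subsection{Barbed Congruence}

A process $P$ has the \emph{barb} $S$ if $P\equiv\res E((p\to P_1)\,|\,P_2)$ with
$\pn(p)\cap E=\emptyset$ and $S=\fn(p)\setminus E$. Say that $P$ \emph{shows} the
name $w$ if $w$ belongs to some barb of $P$.

\begin{defi}[Barbed congruence \cite{GGJ}]
A relation $\mathcal R$ is \emph{barb preserving} if $P\R Q$ implies that every
barb of $P$ is a barb of $Q$. It is \emph{reduction closed} if $P\R Q$ and
$P\red P'$ imply $Q\red Q'$ for some $Q'$ with $P'\R Q'$. \emph{Barbed
congruence} $\simeq$ is the largest\footnote{The text of \cite{GGJ} has
``least'', evidently a slip, since the least such relation is empty.} symmetric,
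barb preserving, reduction closed relation that is closed under all contexts.
\end{defi}

Both $\equiv$ and ${\simeq}\circ{\simeq}$ have these four properties, so $\simeq$
is an equivalence containing $\equiv$. For a finite set of names $D$ define
\[
P\simeq_DQ\quad\text{iff}\quad\res D(P\,|\,R)\simeq\res D(Q\,|\,R)
\text{ for every process }R .
\]
Thus the names in $D$ are new, but the observer $R$ knows them. Clearly
${\simeq_\emptyset}={\simeq}$.

\subsection{Labelled Transition System}

A label $\mu$ is either $\tau$ or a \emph{visible} label $\res{\tilde n}p$. The
latter binds the set $\tilde n$ of \emph{extruded} names, and also $\bn(p)$. These
bound names scope over the derivative and may be renamed; we choose them fresh
whenever we can. The rules, from \cite{GGJ}, are as follows, together with the
mirror image of \textsf{par}.
\begin{gather*}
\textsf{case}\ \ (p\to P)\lts pP\qquad\quad
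\textsf{rep}\ \frac{{!P}\,|\,P\lts\mu P'}{{!P}\lts\mu P'}\\[1ex]
\textsf{resnon}\ \frac{P\lts\mu P'}{\res mP\lts\mu\res mP'}\quad
 m\text{ does not occur in }\mu\\[1ex]
\textsf{open}\ \frac{P\lts{\res{\tilde n}p}P'}{\res mP\lts{\res{\tilde n\cup\{m\}}p}P'}\quad
 m\in\vn(p)\setminus(\tilde n\cup\pn(p))\\[1ex]
\textsf{par}\ \frac{P\lts\mu P'}{P\,|\,Q\lts\mu P'\,|\,Q}\quad
 \text{no name bound by $\mu$ is free in }Q\\[1ex]
\textsf{unify}\ \frac{P\lts{\res{\tilde n}p}P'\qquad Q\lts{\res{\tilde m}q}Q'}
 {P\,|\,Q\lts\tau\res{\tilde n\cup\tilde m}(\sigma P'\,|\,\rho Q')}\quad
 \begin{array}{l}\uni pq=(\sigma,\rho),\quad\tilde n\cap\tilde m=\emptyset\\
 \tilde n\cap\fn(Q)=\tilde m\cap\fn(P)=\emptyset\end{array}
\end{gather*}
The rules ensure that $\tilde n\subseteq\vn(p)\setminus\pn(p)$ in every visible
label. They also ensure that a name free in the label or in the derivative is
either bound by the label or free in the source. The next lemma is standard and
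is proved in the Appendix.

\begin{lem}\label{lem:harmony}\leavevmode
\begin{enumerate}
\item If $P\equiv Q$ and $P\lts\mu P'$, then $Q\lts\mu Q'$ for some $Q'\equiv P'$.
\item $P\red P'$ iff $P\lts\tau P''$ for some $P''\equiv P'$.
\item The barbs of $P$ are the sets $\fn(p)\setminus\tilde n$, for the visible
labels $\res{\tilde n}p$ of $P$.
\item Up to $\equiv$ on derivatives, the transitions of $!P$ are the
${!P}\lts\mu{!P}\,|\,A$ such that $P\lts\mu A$ with $\mu$ visible, or
$P\,|\,P\lts\mu A$ with $\mu=\tau$.
\end{enumerate}
\end{lem}

Three consequences will be used freely. First, up to $\equiv$, a reduction of
$\res E(P\,|\,R)$ is a $\tau$-step of $P$, a $\tau$-step of $R$, or an interaction
between $P$ and $R$ by \textsf{unify}. Second, the barbs of $\res E(P\,|\,R)$ are
the sets $\fn(p)\setminus(\tilde n\cup E)$, for the labels $\res{\tilde n}p$ of $P$
or $R$ with $\pn(p)\cap E=\emptyset$. Third, by \eqref{eq:names}, a case whose
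pattern protects $w$ cannot interact with a process in which $w$ is not free.

\subsection{Bisimulation}

A \emph{match} $(p,\sigma)$ is a pattern and a substitution with
$\dom(\sigma)=\bn(p)$. The identity on $\bn(p)$ gives the match $(p,\id)$. We first
recall the published bisimilarity.

\begin{defi}[Bisimulation \cite{GGJ}]\label{def:old}
\emph{Compatibility} of matches is generated by
\begin{gather*}
p,\sigma\ll\lambda y,\{\hat\sigma p/y\}\quad\text{if }\fn(p)=\emptyset\\
n,\{\}\ll n,\{\}\qquad\quad\pro n,\{\}\ll\pro n,\{\}\qquad\quad\pro n,\{\}\ll n,\{\}\\
p_1\bullet p_2,\sigma_1\cup\sigma_2\ll q_1\bullet q_2,\rho_1\cup\rho_2
\quad\text{if }p_i,\sigma_i\ll q_i,\rho_i\text{ for }i=1,2 .
\end{gather*}
A symmetric relation $\mathcal R$ is a \emph{bisimulation} if, whenever $P\R Q$:
\begin{itemize}
\item each $P\lts\tau P'$ has a reply $Q\lts\tau Q'$ with $P'\R Q'$;
\item for each $P\lts{\res{\tilde n}p}P'$ with
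$(\bn(p)\cup\tilde n)\cap\fn(Q)=\emptyset$ and each match $(p,\sigma)$ with
$\fn(\sigma)\cap\tilde n=\emptyset$, there are $Q\lts{\res{\tilde n}q}Q'$ and a
match $(q,\rho)$ with $p,\sigma\ll q,\rho$ and $\sigma P'\R\rho Q'$.
\end{itemize}
The largest bisimulation that is closed under all substitutions is written $\sim$.
\end{defi}

The repair makes two changes. Extruded names are remembered, and substitutions
must avoid them. Receiving such a name is then no longer a substitution instance
of receiving a fresh one. Accordingly, compatibility is replaced by the property
that motivates it in \cite{GGJ}:
\[
p,\sigma\preceq q,\rho\quad\text{iff}\quad
\uni ps=(\sigma,\theta)\text{ implies }\uni qs=(\rho,\theta),
\text{ for all $s$ and $\theta$}.
\]
For example, $\lambda x,\{n/x\}\preceq\pro n,\{\}$.
Proposition~\ref{prop:constant} will show that this second change, made alone,
would leave $\sim$ as it is.

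\begin{defi}[Indexed bisimulation]\label{def:new}
A family of symmetric relations $\mathcal R_D$, one for each finite set of names
$D$, is an \emph{indexed bisimulation} if, whenever $P\R_DQ$:
\begin{enumerate}
\item $\theta P\R_D\theta Q$ for every substitution $\theta$ that avoids $D$;
\item each $P\lts\tau P'$ has a reply $Q\lts\tau Q'$ with $P'\R_DQ'$;
\item for each $P\lts{\res{\tilde n}p}P'$ with
$(\bn(p)\cup\tilde n)\cap\fn(Q)=\tilde n\cap D=\emptyset$ and each match
$(p,\sigma)$ with $\fn(\sigma)\cap\tilde n=\emptyset$, there are
$Q\lts{\res{\tilde n}q}Q'$ and a match $(q,\rho)$ with $p,\sigma\preceq q,\rho$ and
$\sigma P'\R_{D\cup\tilde n}\rho Q'$.
\end{enumerate}
The largest indexed bisimulation is written $(\sim_D)_D$.
\end{defi}

\subsection{Properties of Compatibility}

One pattern $s$ suffices to decide $\preceq$. The \emph{probe} of a match
$(p,\sigma)$ is the pattern $r$ obtained from $p$ by replacing each $\lambda x$ by
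$\sigma x$, and each occurrence of a variable name by its own fresh binding name.
Protected names are kept. Let $\pi$ send each of these fresh names to the name it
replaced. Then
\[
\uni pr=(\sigma,\pi),\qquad\fn(\pi)=\vn(p),\qquad\fn(r)=\pn(p)\cup\fn(\sigma).
\]

\begin{lem}\label{lem:probe}
With $r$ and $\pi$ as above, $p,\sigma\preceq q,\rho$ iff $\uni qr=(\rho,\pi)$.
\end{lem}
\begin{proof}
For the forward direction take $s=r$. Conversely, let $\uni qr=(\rho,\pi)$ and
$\uni ps=(\sigma,\theta)$. We show $\uni qs=(\rho,\theta)$ by induction on $p$.
\begin{itemize}
\item If $\fn(p)=\emptyset$, then $s=\hat\sigma p=r$ and $\theta=\pi=\{\}$.
\item If $p$ is a value, then $r$ consists of binding names, so $q=\hat\pi r=p$ and
$\rho=\sigma=\{\}$.
\item If $p=\pro n$, then $q,s\in\{n,\pro n\}$ and all the substitutions are empty.
\item Otherwise $p$ and $r$ are compounds and neither is a value. So $s$ and $q$
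are compounds too, and induction applies to the components.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:generic}
If $p,\sigma\ll q,\rho$ then $p,\sigma\preceq q,\rho$. The converse holds when
$\sigma=\id$ and $\bn(p)\cap\fn(q)=\emptyset$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:probe}, read $p,\sigma\preceq q,\rho$ as $\uni qr=(\rho,\pi)$.
Each axiom for $\ll$ satisfies this equation, and the rule for compounds
preserves it. For the converse, use induction on $p$. If $q=\lambda y$, then $r$ is
a value, so $\fn(p)=\emptyset$ and $\rho=\{\hat\sigma p/y\}$; this is the first
axiom. Suppose $q$ is not a binding name. Then $p=\lambda x$ is impossible, as it
gives $r=x$ and $x\in\fn(q)$. If $p=n$ then $q=n$, and if $p=\pro n$ then
$q\in\{n,\pro n\}$. If $p$ is a compound then so is $q$, and induction applies.
\end{proof}

In clause (3) of Definition~\ref{def:new}, the set
$\fn(q)\subseteq\fn(Q)\cup\tilde n$ is disjoint from $\bn(p)$. Hence \emph{every
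reply to $(p,\id)$ satisfies $p,\id\ll q,\rho$}.

\subsection{Soundness of the Bisimulation}

Call a relation \emph{static} if it is symmetric, barb preserving, reduction
closed, and closed under substitutions and under the contexts $[\cdot]\,|\,R$ and
$\res x[\cdot]$.

\begin{lem}[Context lemma]\label{lem:context}
Every static relation is contained in $\simeq$.
\end{lem}
\begin{proof}
Let $\approx$ be the largest static relation. Both $\equiv$ and
${\approx}\circ{\approx}$ are static, so $\approx$ is an equivalence containing
$\equiv$. It remains to show that $\approx$ is closed under the contexts $X$ of the
forms $p\to[\cdot]$ and $![\cdot]$. Let $\mathcal T$ consist of $\approx$ and of the
pairs $(A,B)$ such that
\[
A\approx\res E(X[P]\,|\,R),\qquad B\approx\res E(X[Q]\,|\,R),\qquad P\approx Q
\]
for some such $X$ and some $E,R,P,Q$. It suffices to show that $\mathcal T$ is
static. It is symmetric. After renaming bound names, it inherits from $\approx$
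closure under substitution, parallel composition and restriction. For barbs and
reductions we may take $A$ and $B$ to be the two displayed processes.

Let $X=p\to[\cdot]$. Then $A$ and $B$ have the same barbs. A step of $R$ is copied
by $B$ and stays in $\mathcal T$. An interaction leads from $A$ to some
$\res{E'}(\sigma P\,|\,R')$ and from $B$ to $\res{E'}(\sigma Q\,|\,R')$, and these
are related by $\approx$.

Let $X={![\cdot]}$. By Lemma~\ref{lem:harmony}(4), $A$ and $B$ have the barbs of
$\res E(P\,|\,R)$ and $\res E(Q\,|\,R)$, which agree. By the same fact, each of the
three kinds of reduction of $A$ leads, up to $\equiv$, to $\res E({!P}\,|\,R')$ for
some $R'$ with $P\,|\,P\,|\,R\red R'$. Since $P\,|\,P\,|\,R\approx Q\,|\,Q\,|\,R$,
there is a reduction $Q\,|\,Q\,|\,R\red R''\approx R'$. Hence
$B\red\res E({!Q}\,|\,R'')\approx\res E({!Q}\,|\,R')$, and the reducts are related
by $\mathcal T$.
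\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
${\sim_D}\subseteq{\simeq_D}$ for every $D$.
\end{thm}
\begin{proof}
Let $\mathcal S$ relate $A$ and $B$ when
\[
A\equiv\res E(P\,|\,R),\qquad B\equiv\res E(Q\,|\,R),\qquad P\sim_DQ,\qquad D\subseteq E
\]
for some $D,E,R,P,Q$. By Lemma~\ref{lem:context} it suffices to show that this
symmetric relation is static. Definition~\ref{def:new} is invariant under
permutations of names, applied to processes and indices alike, so $E$ may be
taken fresh for any given process, name or substitution. A parallel component is
then absorbed into $R$, and a restriction into $E$. A substitution avoids $E$, and
so $D$, and clause (1) applies.

A barb of $A$ due to $R$ is a barb of $B$. For a barb due to a label
$\res{\tilde n}p$ of $P$, take the reply $\res{\tilde n}q$ to $(p,\id)$. It satisfies
$p,\id\ll q,\rho$, and the rules for $\ll$ give $\fn(q)=\fn(p)$ and
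$\pn(q)\subseteq\pn(p)$. So it yields the same barb of $B$.

A step of $R$ is copied, and a step of $P$ is answered by clause (2). Finally, let
$P\lts{\res{\tilde n}p}P'$ interact with $R\lts{\res{\tilde m}s}R'$, where
$\uni ps=(\sigma,\theta)$. By \eqref{eq:names}, $\fn(\sigma)\subseteq\fn(s)$, which
is disjoint from $\tilde n$. Clause (3) gives $Q\lts{\res{\tilde n}q}Q'$ with
$p,\sigma\preceq q,\rho$ and $\sigma P'\sim_{D\cup\tilde n}\rho Q'$. By the definition
of $\preceq$ we have $\uni qs=(\rho,\theta)$. With $E'=E\cup\tilde n\cup\tilde m$, the
reduct $\res{E'}(\sigma P'\,|\,\theta R')$ of $A$ is therefore matched in
$\mathcal S$ by the reduct $\res{E'}(\rho Q'\,|\,\theta R')$ of $B$.
\end{proof}

\subsection{Completeness of the Bisimulation}

The first lemma and its proof are as in \cite{GGJ}. The second does the work of
all the tests used there.

\begin{lem}\label{lem:subst}
If $P\simeq Q$ then $\theta P\simeq\theta Q$ for every substitution $\theta$.
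\end{lem}
\begin{proof}
Let $\dom(\theta)=\{x_1,\dots,x_k\}$ with $k\ge1$. Place $P$ and $Q$ in the context
$(\lambda x_1\bullet\dots\bullet\lambda x_k\to[\cdot])\,|\,\theta x_1\bullet\dots\bullet\theta x_k$.
Up to $\equiv$, the only reducts are $\theta P$ and $\theta Q$, respectively.
\end{proof}

\begin{lem}[Cancellation]\label{lem:cancel}
Let
\[
A=\res N(P\,|\,\pro w\bullet u)\qquad\text{and}\qquad B=\res M(Q\,|\,\pro w\bullet v),
\]
where $u$ and $v$ are values, $N\subseteq\fn(u)$, $M\subseteq\fn(v)$, no name of
$N\cup M$ is free in $A$ or $B$, and $w$ is not free in $P,Q,u,v$. If $A\simeq B$,
then there is a bijection $\xi:M\to N$ with $\xi v=u$ and $P\simeq_N\xi Q$.
\end{lem}
\begin{proof}
We first show that, for every $R$ with $\fn(R)\cap M\subseteq N$, there is a
substitution $\zeta$ with domain $N$ such that
\begin{equation}\label{eq:instance}
\zeta u=v\qquad\text{and}\qquad\res N(P\,|\,R)\simeq\res M(Q\,|\,\zeta R).
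\end{equation}
Form a pattern $\ell$ from $u$ by replacing one occurrence of each $n\in N$ by
$\lambda n$, and every other occurrence of a name by its own fresh binding name.
Let $\bar\ell$ be the value obtained by erasing the $\lambda$s from $\ell$. With $e$
fresh, put
\[
O\ =\ \pro w\bullet\ell\to\bigl(\pro e\bullet\bar\ell\ \,|\ \,(\pro e\bullet u\to R)\bigr).
\]
Note that $\ell$ binds the names of $N$ in $u$ and $R$, so no name of $N\cup M$ is
free in $O$. Now
\[
A\,|\,O\ \red\ \res N\bigl(P\,|\,\pro e\bullet u\,|\,(\pro e\bullet u\to R)\bigr)
\ \red\ \res N(P\,|\,R).
\]
The first reduct shows $e$ and the second does not. So $B\,|\,O$ has two
successive reductions, to barbed congruent processes with the same properties.
The first must consume the prefix of $O$. That prefix protects $w$, so its partner
is $\pro w\bullet v$. The unification of $\ell$ with $v$ sends $\bar\ell$ to $v$; let
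$\zeta$ be its restriction to $N$. The first reduct is then, up to $\equiv$,
\[
\res M\bigl(Q\,|\,\pro e\bullet v\,|\,(\pro e\bullet\zeta u\to\zeta R)\bigr).
\]
The two cases that protect $e$ cannot interact with $Q$, and a step of $Q$ leaves
$e$ shown. So in the second step they interact with each other. This forces
$v=\zeta u$ and leads to $\res M(Q\,|\,\zeta R)$, which proves \eqref{eq:instance}.

Taking $R=\zero$ gives $\zeta$ with $\zeta u=v$. Exchanging $A$ and $B$ gives $\xi$,
with domain $M$, such that $\xi v=u$. Thus $\xi(\zeta u)=u$, and so $\xi(\zeta n)=n$
for all $n\in N$. Substitutions send compounds to compounds, so $\zeta n$ is a name.
It lies in $M$: otherwise $n=\xi(\zeta n)=\zeta n\in\fn(v)\setminus M$ would be free
in $B$. By symmetry $\xi$ maps $M$ into $N$, and $\zeta(\xi m)=m$ for all $m\in M$.
Hence $\xi:M\to N$ is a bijection.

By $\alpha$-conversion, $B=\res N(\xi Q\,|\,\pro w\bullet u)$. Apply
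\eqref{eq:instance} to this presentation of $B$. Now every $R$ is allowed, and the
equation $\zeta u=u$ forces $\zeta$ to be the identity on $N$. So $P\simeq_N\xi Q$.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
${\simeq_D}\subseteq{\sim_D}$ for every $D$.
\end{thm}
\begin{proof}
We check the three clauses of Definition~\ref{def:new} for the symmetric relations
$\simeq_D$. Let $P\simeq_DQ$ with $D=\{d_1,\dots,d_k\}$. In each clause take $w$ and
$o$ fresh for all the data, and put $d=o\bullet d_1\bullet\dots\bullet d_k$. Then
\begin{equation}\label{eq:publish}
\res D(P\,|\,\pro w\bullet d)\simeq\res D(Q\,|\,\pro w\bullet d).
\end{equation}
Conversely, an equivalence of this form implies $\simeq_D$ between its first
components. This is Lemma~\ref{lem:cancel} with $u=v=d$, where $\xi$ must be the
identity.

(1) If $\theta$ avoids $D$, apply it to \eqref{eq:publish} by Lemma~\ref{lem:subst}.
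It affects only $P$ and $Q$, so $\theta P\simeq_D\theta Q$.

(2) A step $P\lts\tau P'$ gives a reduction of the left side of \eqref{eq:publish}.
As $Q$ cannot interact with $\pro w\bullet d$, the matching reduction is a step
$Q\lts\tau Q'$. Hence $P'\simeq_DQ'$.

(3) Let $P\lts{\res{\tilde n}p}P'$ and $(p,\sigma)$ be as in the clause. Let $r$ be
the probe of $(p,\sigma)$, with binding names $x_1,\dots,x_j$ and
$\uni pr=(\sigma,\pi)$. Put
\[
t=d\bullet x_1\bullet\dots\bullet x_j\qquad\text{and}\qquad T=r\to\pro w\bullet t .
\]
No name of $\tilde n$ is free in $T$, since $\tilde n$ is disjoint from $\pn(p)$,
$\fn(\sigma)$ and $D$. Therefore
\[
\res D(P\,|\,T)\ \red\ A=\res{D\cup\tilde n}(\sigma P'\,|\,\pro w\bullet\pi t).
\]
Since $A$ shows $w$, the matching reduction of $\res D(Q\,|\,T)$ must consume the
prefix of $T$. So there are $Q\lts{\res{\tilde m}q}Q'$, with $\tilde m$ and $\bn(q)$
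fresh, and $\uni qr=(\rho,\theta)$ such that
\[
A\ \simeq\ B=\res{D\cup\tilde m}(\rho Q'\,|\,\pro w\bullet\theta t).
\]
We have $\tilde n\subseteq\vn(p)=\fn(\pi)$. We also have
$\tilde m\subseteq\fn(\theta)$ by \eqref{eq:names}, because $\tilde m\subseteq\fn(q)$
is disjoint from $\fn(r)$. No name of $D\cup\tilde n\cup\tilde m$ is free in $A$ or
$B$. So Lemma~\ref{lem:cancel} gives a bijection $\xi:D\cup\tilde m\to D\cup\tilde n$
with
\[
\xi(\theta t)=\pi t\qquad\text{and}\qquad\sigma P'\simeq_{D\cup\tilde n}\xi(\rho Q').
\]
The equation says that $\xi$ fixes $D$ pointwise and that $\xi(\theta x_i)=\pi x_i$
for each $i$. Thus $\xi$ just renames $\tilde m$ to $\tilde n$, and
$Q\lts{\res{\tilde n}\xi q}\xi Q'$ by $\alpha$-conversion. The names $\tilde m$ occur
neither in $r$ nor, by \eqref{eq:names}, in the values of $\rho$. Hence
$\xi(\rho Q')=\rho(\xi Q')$ and $\uni{\xi q}r=(\rho,\pi)$. By Lemma~\ref{lem:probe},
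$p,\sigma\preceq\xi q,\rho$, so this transition is the required reply.
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together give the characterisation.

\begin{thm}\label{thm:main}
${\sim_D}={\simeq_D}$ for every $D$. In particular, ${\sim_\emptyset}={\simeq}$.
\end{thm}

\section{Comparison with the Published Theorem}\label{sec:compare}

This section shows that the index is the only real difference between
Definitions~\ref{def:old} and~\ref{def:new}, and that it cannot be dropped.

\subsection{What Holds}

\begin{prop}\label{prop:constant}
Let $\mathcal R$ be closed under all substitutions. Then $\mathcal R$ is a
bisimulation iff the constant family $\mathcal R_D=\mathcal R$ is an indexed
bisimulation.
\end{prop}
\begin{proof}
The forward direction holds because ${\ll}\subseteq{\preceq}$. Conversely, let
$P\R Q$ and consider a challenge $P\lts{\res{\tilde n}p}P'$ with match $(p,\sigma)$.
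Play it at $D=\emptyset$ with $(p,\id)$ instead. The reply
$Q\lts{\res{\tilde n}q}Q'$, with $\bn(q)$ fresh, satisfies $p,\id\ll q,\rho$ and
$P'\R\rho Q'$. Put $\rho'y=\sigma(\rho y)$ for $y\in\bn(q)$. The rules for $\ll$ give
$p,\sigma\ll q,\rho'$. No name of $\bn(p)$ is free in $Q'$, so closure under
substitution gives $\sigma P'\R\sigma(\rho Q')=\rho'Q'$.
\end{proof}

\begin{cor}\label{cor:published}
${\sim}\subseteq{\simeq}$. Moreover, let $\mathcal P$ be a set of processes that is
closed under substitutions and transitions, and in which no transition extrudes a
name; the processes without restriction form such a set. Then $\sim$ and $\simeq$
agree on $\mathcal P$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:constant} and Theorem~\ref{thm:main},
${\sim}\subseteq{\sim_\emptyset}={\simeq}$. The restriction of $\sim_\emptyset$ to
$\mathcal P$ is closed under all substitutions, and in its game the index never
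grows. So it forms a constant indexed bisimulation, and by
Proposition~\ref{prop:constant} it is contained in $\sim$.
\end{proof}

\subsection{What Fails}

For values $u$ and $v$, and $z$ fresh, define
\[
[u=v]\ =\ \res z(\pro z\bullet u\ |\ \pro z\bullet v).
\]
This process has no visible transition. If $u=v$ it takes one $\tau$-step and stops,
and otherwise it has no transition at all.

\begin{thm}\label{thm:false}
The processes $P=\res n(n\to[n=b])$ and $Q=\res n(n\to\zero)$ satisfy $P\simeq Q$
and $P\not\sim Q$.
\end{thm}
\begin{proof}
Let $\mathcal R_D$ be the symmetric closure of the set of pairs
\[
\bigl(\res n(n\to[n=v]),\ Q\bigr)\ \text{ with }n\notin\fn(v),\qquad
\bigl([m=v],\ \zero\bigr)\ \text{ with }m\in D\setminus\fn(v),
\]
where $v$ ranges over values. Both kinds of pair are preserved by substitutions that
avoid $D$. In a pair of the second kind neither process has a transition. In a pair
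of the first kind each has only the label $\res nn$, which leads to a pair of the
second kind at index $D\cup\{n\}$. So this is an indexed bisimulation, and
$P\simeq Q$ by Theorem~\ref{thm:sound}.

Suppose that $P\sim Q$. The only reply to $P\lts{\res nn}[n=b]$ is
$Q\lts{\res nn}\zero$, so $[n=b]\sim\zero$. Closure under $\{b/n\}$ gives
$[b=b]\sim\zero$. This is impossible, since only the left side has a $\tau$-step.
\end{proof}

The published argument breaks at the last lemma of \cite[Section 3.6]{GGJ}. That
lemma infers $P\simeq Q$ from
\[
\res{\tilde m}(P\,|\,\pro w\bullet\tilde m\,|\,Z)\simeq
\res{\tilde m}(Q\,|\,\pro w\bullet\tilde m\,|\,Z),
\]
for $w$ fresh and $Z\simeq\zero$. Its proof ends by asserting that the relation so
defined is closed under substitution, which is justified only for substitutions
that avoid $\tilde m$. Indeed, the proof above gives $[n=b]\simeq_{\{n\}}\zero$,
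whereas $[n=b]\not\simeq\zero$ by Lemma~\ref{lem:subst}.

This lemma is all that separates our result from the published one. It would give
${\simeq_D}={\simeq}$ for every $D$, and then ${\simeq}\subseteq{\sim}$ would follow at
once from Theorem~\ref{thm:complete} and Proposition~\ref{prop:constant}.

\subsection{Another Reading}

A remark in \cite{GGJ} identifies $\sim$ with the strong full bisimilarity of
\cite{SWbook}, in which substitutions are applied only at the start. Accordingly,
write $P\sim^cQ$ if, for every $\theta$, some bisimulation relates $\theta P$ and
$\theta Q$. The published theorem fails under this reading too, by an adaptation of
the usual example separating early congruence from open bisimilarity \cite{San96}.

\begin{prop}\label{prop:full}
${\sim^c}\not\subseteq{\simeq}$.
\end{prop}
\begin{proof}
With $z$ and $y$ fresh, define an internal choice by
\[
A_1\oplus\dots\oplus A_k=\res z\bigl(\pro z\bullet z\ |\ (\pro z\bullet\lambda y\to A_1)
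\ |\ \dots\ |\ (\pro z\bullet\lambda y\to A_k)\bigr).
\]
It has no visible transition. Up to $\equiv$ its reducts are the processes
$A_i\,|\,Z_i$, where $Z_i$ has no transition under any substitution. For distinct
names $a$ and $b$, let
\[
P=\zero\oplus[a=a]\oplus[a=b]\qquad\text{and}\qquad Q=\zero\oplus[a=a].
\]
Under any substitution, neither process ever has a visible transition, and each has
reducts of exactly two kinds: those that are stuck, and those that are stuck after
one more step. Hence $P\sim^cQ$. However, $P$ has a reduct that is stuck and becomes
reducible under $\{a/b\}$. Each reduct of $Q$ is either reducible, or stuck under
every substitution. By Lemma~\ref{lem:subst}, $P\not\simeq Q$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Barbed congruence in CPC is characterised by a quasi-open bisimilarity. The
bisimilarity of \cite{GGJ} is sound and strictly finer, and the two can differ only
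on processes that extrude names. The proof of the characterisation needs only
positive tests: a probe obtains a reply, one unification shows that its data are an
instance of the challenger's, and symmetry turns the instance into a renaming. As in
\cite{GGJ}, the equivalences are strong. The weak ones, and the encodability results
of that paper, have not been considered here.

\section*{Appendix: Proof of Lemma~\ref{lem:harmony}}

All bound names are taken distinct from one another and from the free names.

\medskip\noindent\emph{Item (4).}
One or two uses of \textsf{rep} derive each listed transition. Conversely, argue by
induction on the derivation of a transition of $!P$, whose premise is a transition
of ${!P}\,|\,P$. If the right component moves alone, the claim is immediate; for
$\mu=\tau$, unfold an idle second copy from $!P$. If the left component moves alone,
use induction and absorb the idle $P$ into $!P$. If the two interact, then by
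induction the left derivative is congruent to ${!P}\,|\,A$, for a visible transition
of $P$ to $A$. The names bound by the labels are not free in $P$. So $!P$ is untouched
by the substitutions and can be moved outside the new restrictions, leaving a
$\tau$-derivative of $P\,|\,P$.

\medskip\noindent\emph{Item (1).}
Consider a process built from $P_1,\dots,P_k$ by parallel composition and
restriction, and let $E$ be the set of names so restricted. By induction on this
construction its transitions are exactly the following, up to $\equiv$ on
derivatives. Here $U$ is the parallel composition of the components that do not move.
\begin{itemize}
\item[(a)] A $\tau$-step to $\res E(P_i'\,|\,U)$, where $P_i\lts\tau P_i'$.
\item[(b)] A step labelled $\res{\tilde n\cup(E\cap\fn(p))}p$ to
$\res{E\setminus\fn(p)}(P_i'\,|\,U)$, where $P_i\lts{\res{\tilde n}p}P_i'$ and
$\pn(p)\cap E=\emptyset$.
\item[(c)] A $\tau$-step to
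$\res{E\cup\tilde n\cup\tilde m}(\sigma P_i'\,|\,\rho P_j'\,|\,U)$, where $i\ne j$,
$P_i\lts{\res{\tilde n}p}P_i'$, $P_j\lts{\res{\tilde m}q}P_j'$ and
$\uni pq=(\sigma,\rho)$.
\end{itemize}
The one point to check is that no restriction blocks (c). A name restricted above
$P_i$ but not above $P_j$ is not free in $q$. By \eqref{eq:names} it is not protected
in $p$, so \textsf{resnon} or \textsf{open} lets the label through.

This description does not depend on order, bracketing, null components or the
position of restrictions. So the two sides of each structural axiom, other than that
for replication, have the same transitions up to $\equiv$. For the replication axiom
this follows from \textsf{rep} and commutativity. For congruent processes, having the
same transitions up to $\equiv$ is clearly preserved by forming cases. It is
preserved by parallel composition and restriction by (a)--(c), since substitutions
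preserve $\equiv$, and by replication by item (4). Item (1) follows by induction on
the derivation of $P\equiv Q$.

\medskip\noindent\emph{Items (2) and (3).}
If $P\lts{\res{\tilde n}p}P'$, then
\[
P\equiv\res{\tilde n}\res F((p\to P_1)\,|\,P_2)\qquad\text{and}\qquad
P'\equiv\res F(P_1\,|\,P_2),
\]
where no name of $F$ occurs in the label and $\bn(p)\cap\fn(P_2)=\emptyset$. This is an
induction on the derivation: \textsf{case} starts it, \textsf{resnon} enlarges $F$,
\textsf{open} enlarges $\tilde n$, \textsf{par} enlarges $P_2$, and \textsf{rep} is an
instance of $\equiv$. Hence every visible label gives the stated barb, and every use
of \textsf{unify} gives a reduction. The other rules that derive $\tau$-steps preserve
reductions.

Conversely, the interaction axiom is an instance of \textsf{unify}, and the closure
rules of reduction are matched by \textsf{par}, \textsf{resnon} and item (1). The
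process displayed in the definition of a barb has the required label by (b), and so
does every congruent process, by item (1).\qed

\end{document}
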